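\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Wedge}{\textstyle\bigwedge}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Periods of regular $\Z$-algebras]
{Periods of regular $\Z$-algebras and\\
noncommutative projective spaces of even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14A22, 16S38, 16S35}

\begin{abstract}
Bondal and Polishchuk proved that every regular $\Z$-algebra with the Hilbert
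function of a polynomial ring in three variables comes from a graded algebra.
We show that this fails for five variables and for every odd composite number
of variables. The obstruction is the period of the $\Z$-algebra, and we prove
that every positive integer occurs as a period. All of our examples are
noetherian Koszul domains with explicit relations. The smallest is a
deformation of a skew polynomial ring at a fifth root of unity.
\end{abstract}

\maketitle

\begin{section}{Introduction}

Let $B$ be a connected graded algebra that is Artin--Schelter regular \cite{AS}
and has the Hilbert series of a polynomial ring in $n$ variables. One regards
$B$ as the homogeneous coordinate ring of a noncommutative $\PP^{n-1}$. There is
a second approach to these spaces, due to Bondal and Polishchuk \cite{BP}, in
which one records only the morphisms between the line bundles $\mathcal O(i)$.
The result is a {\bf $\Z$-algebra}
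$$
   A=\bigoplus_{i\leq j}A_{ij},\qquad A_{ij}A_{jk}\subseteq A_{ik}.
$$
We call $A$ a {\bf quantum polynomial $\Z$-algebra of dimension $n$} if it is a
noetherian, Koszul, regular domain with the Hilbert function of a polynomial
ring in $n$ variables (precise definitions are in the next section).

A graded algebra $B$ gives a $\Z$-algebra $\check B$ with
$\check B_{ij}=B_{j-i}$. To measure how far $A$ is from having this form, let
$A(k)_{ij}:=A_{i+k,j+k}$, and define the {\bf period} of $A$ to be the least
$k>0$ for which $A\cong A(k)$. The $\Z$-algebras of period $1$ are those that
come from graded algebras; see Sierra \cite{S} for the relation with the twisting
systems of Zhang \cite{Z}. The Serre functor moves each $\mathcal O(i)$ by $n$
places, so the period of a quantum polynomial $\Z$-algebra divides its dimension
\cite{BP}. This fact is only motivation here, and no proof below depends on it.

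Bondal and Polishchuk showed that when $n=3$ the period is always $1$
(see also \cite{VdB}). Thus their noncommutative planes are exactly those of Artin,
Tate, and Van den Bergh \cite{ATV}. Van den Bergh \cite{VdB} showed that
noncommutative quadrics, which have a different Hilbert function, in general
have period $2$. For larger $n$ the known theory is mainly about graded
algebras, as in the construction of Matviichuk, Pym, and Schedler \cite{MPS} and
the recent classification results of Ingalls \cite{I}. This leaves two questions.
Does the theorem of Bondal and Polishchuk extend to odd $n>3$, that is, to the
other projective spaces of even dimension, where period $2$ cannot occur? And
which integers occur as periods? We know of no earlier example with $n$ odd and
period greater than $1$, or with any $n$ and period greater than $2$.

In this paper we show that the theorem already fails for $\PP^4$. The example is
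a deformation of a skew polynomial ring, and the same method gives an example
for $\PP^8$.

\medskip
\noindent
{\bf Theorem \ref{thm:small}.} \textit{
There is a quantum polynomial $\Z$-algebra of dimension $5$ and period $5$, and
there is one of dimension $9$ and period $3$.
}
\medskip

A different construction, using Heisenberg groups, realizes every positive
integer as a period. Once $n\geq 5\ell$, divisibility is the only restriction on
a period $\ell$ in dimension $n$.

\medskip
\noindent
{\bf Theorem \ref{thm:periods}.} \textit{
Let $\ell$ be a positive divisor of $n$ with $n\geq 5\ell$. Then there is a
quantum polynomial $\Z$-algebra of dimension $n$ and period $\ell$.
}
\medskip

The two theorems together have the following consequence.

\medskip
\noindent
{\bf Theorem \ref{thm:odd}.} \textit{
Let $n=5$, or let $n$ be odd and composite. Then there is a quantum polynomial
$\Z$-algebra of dimension $n$ whose module category is not equivalent to the
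category of graded modules over any connected graded algebra.
}
\medskip

Among odd $n$, this leaves the primes $n\geq 7$, which we have not been able to
decide.

Both constructions start from known ideas. Deforming a skew polynomial ring by
monomial Hochschild cocycles is the method of \cite{MPS}. We use instead cocycles
of a skew group algebra that are supported on nonidentity group elements; these
were computed by Naidu, Shroff, and Witherspoon \cite{NSW}. Our second
construction is a relative of the twists in \cite{D,Z}. The new point there is
that, in a $\Z$-algebra, the twisting operators need only commute up to scalars.

The ground field is $\CC$ throughout, and functors are $\CC$-linear.

\vspace{0.1in}

\noindent {\bf Organization.}
Section~\ref{sec:prelim} contains the definitions, two criteria for regularity,
and a lemma for comparing spaces of relations.
We prove Theorem~\ref{thm:small} in Section~\ref{sec:deform} and
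Theorem~\ref{thm:periods} in Section~\ref{sec:heis}.
In Section~\ref{sec:even} we deduce Theorem~\ref{thm:odd} and state what remains
open.

\end{section}

\begin{section}{Regular $\Z$-algebras}\label{sec:prelim}

All of our $\Z$-algebras have finite dimensional components $A_{ij}$, with
$A_{ii}=\CC e_i$. Equivalently, they are linear categories with object set $\Z$,
in which we compose from left to right. Isomorphisms are required to preserve
each component. Let $P_i:=e_iA$, and let $S_i$ be its one dimensional simple
quotient. Then $\Hom_A(P_j,P_i)=A_{ij}$.

We say that $A$ is a {\bf quantum polynomial $\Z$-algebra of dimension $n$} if
the following conditions, and their analogs for left modules, hold for all $i$:
\begin{itemize}
\item[(Q1)] $\dim A_{i,i+d}=\binom{d+n-1}{n-1}$ for all $d\geq 0$.
\item[(Q2)] There is an exact sequence
$$
 0\to P_{i+n}\to\cdots\to P_{i+m}^{\oplus\binom nm}\to\cdots\to
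 P_{i+1}^{\oplus n}\to P_i\to S_i\to 0 .
$$
\item[(Q3)] $\Ext_A^m(S_i,P_j)$ is $\CC$ if $m=n$ and $j=i+n$, and is $0$
otherwise.
\item[(Q4)] $P_i$ is noetherian, and $ab\neq0$ for all nonzero $a\in A_{ij}$ and
$b\in A_{jk}$.
\end{itemize}
For example, it is well known that $\check B$ has these properties when $B$ is a
skew polynomial ring in $n$ variables. The two lemmas that follow are versions
for $\Z$-algebras of standard arguments. We write the proofs for right modules;
those for left modules are the same.

\begin{lemma}\label{lem:filter}
Suppose the spaces $A_{ij}$ have finite increasing filtrations, indexed by
nonnegative integers and compatible with multiplication, with each $e_i$ in
degree $0$. If $\gr A$ is a quantum polynomial $\Z$-algebra of dimension $n$,
then so is $A$.
\end{lemma}

\begin{proof}
Conditions (Q1) and (Q4) follow by taking leading terms.

The resolution (Q2) for $\gr A$ is minimal, so it may be chosen homogeneous for
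the filtration degree. We lift it one step at a time. Let $K$ be a submodule of
a finite sum of modules $P_j$ with shifted filtrations. Choose homogeneous
generators of $\gr K$ and lift them to $K$. Since the filtration on each
component is finite, the lifts define a surjection $f:F\to K$ from a filtered
projective module, and $\gr(\ker f)=\ker(\gr f)$. Repeating this, we obtain a
filtered resolution $F_\bullet$ of $S_i$ whose associated graded complex is the
given one. This proves (Q2).

The complex $\Hom_A(F_\bullet,P_j)$ is finite dimensional and filtered. Its
associated graded complex is the corresponding complex for $\gr A$, whose total
cohomology has dimension at most $1$. The spectral sequence of the filtration
therefore degenerates, and (Q3) follows.
\end{proof}

Let $\epsilon_1,\ldots,\epsilon_r$ be the standard basis of $\Z^r$, and write
$|d|=d_1+\cdots+d_r$ for $d\in\Z^r$. A {\bf multigrading} on $A$ is a
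decomposition $A_{ij}=\bigoplus_{|c|=j-i}A_{ij}^c$, with $c\in\Z^r$, for which
multiplication adds multidegrees. It determines a {\bf covering category}
$\widetilde A$ with object set $\Z^r$ and
$$
   \widetilde A(d,d'):=A^{d'-d}_{|d|,|d'|}.
$$
Let $S$ be a commutative polynomial ring in $n$ variables, each of which has one
of the degrees $\epsilon_1,\ldots,\epsilon_r$. We write $\widetilde S$ for the
category with $\widetilde S(d,d')=S_{d'-d}$. Its modules are the $\Z^r$-graded
$S$-modules.

\begin{lemma}\label{lem:cover}
Suppose $A$ is multigraded and there is an isomorphism
$\widetilde A\cong\widetilde S$ that is the identity on objects. Then $A$ is a
quantum polynomial $\Z$-algebra of dimension $n$.
\end{lemma}

\begin{proof}
Fix $d$ with $|d|=i$. Then $A_{ij}=\bigoplus_{|d'|=j}\widetilde A(d,d')$, which
gives (Q1).

An $\widetilde A$-module $M$ determines an $A$-module with components
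$\bigoplus_{|d'|=j}M_{d'}$. This functor is exact. It takes the projective module
$P_d$ and the simple module $S_d$ at the object $d$ to $P_i$ and $S_i$. Applying
it to the Koszul resolution over $S$ gives (Q2). For every $c\in\Z^r$ we have
$$
  \Hom_A(P_{|c|},P_j)=A_{j,|c|}
   =\bigoplus_{|d'|=j}\Hom_{\widetilde A}(P_c,P_{d'}),
$$
naturally in $c$. Hence
$\Ext^m_A(S_i,P_j)=\bigoplus_{|d'|=j}\Ext^m_{\widetilde S}(S_d,P_{d'})$. A summand
on the right is nonzero only when $m=n$ and $d'-d$ is the sum of the degrees of
the variables, and then it is $\CC$. This gives (Q3).

Finally, order $\Z^r$ lexicographically. The leading component of a product is
the product of the leading components, because $S$ is a domain. To a submodule
$N$ of $P_i$ associate the span of the leading components of the elements of the
spaces $Ne_j$. This span is a multigraded submodule with the same Hilbert
function as $N$, and it corresponds to a graded ideal of $S$. A strictly
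increasing chain of submodules of $P_i$ would thus give a strictly increasing
chain of ideals of $S$. This proves (Q4).
\end{proof}

We will distinguish $A$ from its shifts by looking only at quadratic relations.
In our examples each $A_{i,i+1}$ is identified with one vector space $V$. Let
$$
   R_i:=\ker\big(V\ot V=A_{i,i+1}\ot A_{i+1,i+2}\longrightarrow A_{i,i+2}\big).
$$
An {\bf equivalence} from $R_i$ to $R_j$ is a pair
$(f,f')\in\GL(V)\times\GL(V)$ with $(f\ot f')R_i=R_j$. An isomorphism
$A\cong A(k)$ gives an equivalence from $R_0$ to $R_k$. The equivalences from
$R_i$ to itself form a linear algebraic group $\Gamma_i$, which has two
representations on $V$, one from each factor.

\begin{lemma}\label{lem:torus}
Let $V=V_1\oplus\cdots\oplus V_r$. Suppose that for each $i$, the group
$\Gamma_i$ has a maximal torus whose weight spaces in both representations are
$V_1,\ldots,V_r$. If $R_i$ and $R_j$ are equivalent, then there is an equivalence
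$(f,f')$ in which each of $f$ and $f'$ permutes the subspaces $V_a$.
\end{lemma}

\begin{proof}
Conjugation by an equivalence takes the given maximal torus of $\Gamma_i$ to a
maximal torus of $\Gamma_j$. Maximal tori in a linear algebraic group are
conjugate \cite[Corollary~11.3]{B}. After composing with an element of
$\Gamma_j$, we may therefore assume that the equivalence takes the given torus of
$\Gamma_i$ to the given torus of $\Gamma_j$. It then takes weight spaces to weight
spaces.
\end{proof}

\end{section}

\begin{section}{Deformations of skew group algebras}\label{sec:deform}

In this section $(n,p)$ is either $(5,5)$ or $(9,3)$, and $\zeta$ is a primitive
$p$th root of unity. Write $n=2h+1$, and let
$I=\{1,\ldots,h,-1,\ldots,-h\}$, listed in this order. We define a skew-symmetric
matrix $b=(b_{st})_{s,t\in I}$ over $\Z/p\Z$ by
$$
   b=\begin{pmatrix} D& E\\ -E&-D\end{pmatrix},
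$$
where $D$ and $E$ are given below. We also attach to each $s\in I$ a pair
$(s',s'')$ of elements of $I$. The pairs for $s>0$ are listed below, and the pair
attached to $-s$ is $(-s',-s'')$.

\medskip
\noindent{\bf The case $n=5$.}
$$
 D=\begin{pmatrix}0&1\\4&0\end{pmatrix},\qquad
 E=\begin{pmatrix}2&3\\3&0\end{pmatrix},\qquad
 \begin{array}{c|cc} s&1&2\\ \hline (s',s'')&(2,-1)&(1,1)\end{array}
$$

\medskip
\noindent{\bf The case $n=9$.}
$$
 D=\begin{pmatrix}0&2&0&1\\1&0&2&1\\0&1&0&1\\2&2&2&0\end{pmatrix},\qquad
 E=\begin{pmatrix}2&0&1&2\\0&0&2&1\\1&2&2&2\\2&1&2&0\end{pmatrix},
$$
$$
 \begin{array}{c|cccc} s&1&2&3&4\\ \hline
 (s',s'')&(2,-1)&(4,-2)&(1,2)&(1,3)\end{array}
$$

\medskip

The next lemma lists the properties of these data that we need.

\begin{lemma}\label{lem:data}
In both cases the following hold.
\begin{itemize}
\item[(i)] $b_{s't}+b_{s''t}-b_{st}\equiv\sgn(s)\pmod p$ for all distinct
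$s,t\in I$.
\item[(ii)] The functions $u:I\to\Z$ satisfying $u_s=u_{s'}+u_{s''}$ for all $s$
are the multiples of the function $u_s=s$.
\item[(iii)] $\prod_{s\in I}(c_{s'}c_{s''}c_s^{-1})^{\sgn(s)}=1$ for all nonzero
scalars $c_s$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $b_{-s,-t}=-b_{st}$, we may assume $s>0$. Let $b_s$ be the row of $b$
indexed by $s$. For $n=5$ we have $b_{-1}=(3,2,0,4)$, and
$$
  b_2+b_{-1}-b_1=(2,1,1,1),\qquad 2b_1-b_2=(1,2,1,1).
$$
For $n=9$ we have $b_{-1}=(1,0,2,1,0,1,0,2)$ and $b_{-2}=(0,0,1,2,2,0,1,2)$, and
$$
\begin{aligned}
 b_2+b_{-1}-b_1&=(2,1,1,1,1,1,1,1), & \quad b_4+b_{-2}-b_2&=(1,2,1,1,1,1,1,1),\\
 b_1+b_2-b_3&=(1,1,2,1,1,1,1,1), & b_1+b_3-b_4&=(1,1,1,2,1,1,1,1).
\end{aligned}
$$

(ii) The tables show that $s=s'+s''$. Conversely, let $u$ be a solution. For
$n=5$ we get in turn $u_2=2u_1$, $u_{-1}=u_1-u_2=-u_1$, and $u_{-2}=2u_{-1}$. For
$n=9$, adding the equations for $s=\pm1$ gives $u_{-2}=-u_2$, so the equation for
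$s=2$ gives $u_4=2u_2$. The equations for $s=3,4$ give $u_4=2u_1+u_2$. Thus
$u_2=2u_1$ and $u_{-1}=-u_1$, and the remaining values follow.

(iii) The product of the factors with $s>0$ is $c_1c_{-1}$ for $n=5$, and is
$c_1c_{-1}c_2c_{-2}$ for $n=9$. In each case it is unchanged by $s\mapsto -s$, so
the factors with $s<0$ cancel it.
\end{proof}

Let $Q$ be the skew polynomial ring generated by elements $y_s$ ($s\in I$) of
degree $1$, subject to $y_sy_t=\zeta^{b_{st}}y_ty_s$. For each $s\in I$ there is a
linear map $\partial_s:Q\to Q$ of degree $1$ satisfying
$$
\begin{gathered}
  \partial_s(y_s)=y_{s'}y_{s''},\qquad \partial_s(y_t)=0\quad (t\neq s),\\
  \partial_s(vw)=\partial_s(v)w+\zeta^{\sgn(s)\deg v}\,v\,\partial_s(w)
\end{gathered}
$$
for homogeneous $v,w$. Indeed, these rules define a map on the free algebra, and
it suffices to check that each defining relation is sent to zero in $Q$. This is
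clear for the relations not involving $y_s$. For $t\neq s$, the image of
$y_sy_t-\zeta^{b_{st}}y_ty_s$ is
$$
   \big(\zeta^{b_{s't}+b_{s''t}}-\zeta^{b_{st}+\sgn(s)}\big)\,y_t\,y_{s'}y_{s''},
$$
which vanishes by Lemma~\ref{lem:data}(i).

Let $G=\langle g\rangle$ be cyclic of order $p$, and form the skew group algebra
$Q\rtimes G$ in which $vg=\zeta^{\deg v}gv$ for homogeneous $v\in Q$. Let $\sigma$
be the automorphism that fixes $Q$ and sends $g$ to $\zeta g$. Define
$$
   \delta(vg^k):=\sum_{s\in I}g^{\sgn(s)}\partial_s(v)\,g^k\qquad (v\in Q).
$$
The product rules for the $\partial_s$ say that $\delta(vw)=\delta(v)w+v\delta(w)$
for $v,w\in Q$. Since $\delta$ raises degree by $1$, we also have
$\delta(v)g=\zeta^{\deg v}\sigma(g)\delta(v)$. Hence $\delta$ is a
$\sigma$-derivation of $Q\rtimes G$, and we may form the Ore extension
$$
   H:=(Q\rtimes G)[x;\sigma,\delta].
$$
It is graded, with $\deg x=1$ and $H_0=\CC G$.

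For $i\in\Z$ let $e_i\in\CC G$ be the primitive idempotent with
$ge_i=\zeta^ie_i$. Then $e_iH_{j-i}=H_{j-i}e_j$, so the spaces
$$
   A_{ij}:=e_iH_{j-i}
$$
form a $\Z$-algebra $A$, and $A(p)=A$. A basis of $A_{ij}$ is obtained by
multiplying $e_i$ by the monomials of degree $j-i$ in $y_s$ ($s\in I$) and $x$,
ordered with $x$ last. Set $y_0:=x$ and let $V$ be the span of
$y_{-h},\ldots,y_h$. The space $R_i$ is spanned by the relations
\begin{equation}\label{eqn:ore}
   y_sy_t=\zeta^{b_{st}}y_ty_s,\qquad
   xy_s-y_sx=\zeta^{\,i\sgn(s)}\,y_{s'}y_{s''}\qquad (s,t\in I).
\end{equation}

\begin{lemma}\label{lem:oreinv}
If $R_i$ and $R_j$ are equivalent, then $i\equiv j\pmod p$.
\end{lemma}

\begin{proof}
Since $s=s'+s''$, the torus $\CC^\times$ acting by $y_s\mapsto z^sy_s$ on both
factors lies in $\Gamma_i$. Its weight spaces are the lines $\CC y_s$, so the same
is true of any maximal torus containing it. By Lemma~\ref{lem:torus} there is an
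equivalence of the form
$$
   f(y_s)=c_s\,y_{\pi(s)},\qquad f'(y_s)=\bar c_s\,y_{\bar\pi(s)}
   \qquad(-h\leq s\leq h),
$$
for permutations $\pi,\bar\pi$ and nonzero scalars $c_s,\bar c_s$. It induces a
linear isomorphism $A_{i,i+2}\to A_{j,j+2}$.

By \eqref{eqn:ore}, a monomial $y_sy_t$ is proportional in $A_{i,i+2}$ to a
different monomial exactly when $s$ and $t$ are distinct and nonzero. The pair
$(\pi,\bar\pi)$ preserves this set of pairs $(s,t)$. The index $0$ is the only
one that occurs in no such pair, so $\pi(0)=\bar\pi(0)=0$. For $s\in I$, the only
$t\in I$ for which $(s,t)$ is not such a pair is $t=s$. So $\bar\pi=\pi$.

Apply $f\ot f'$ to the second relation in \eqref{eqn:ore}, and express the result
in the basis of $A_{j,j+2}$. The coefficient of $y_{\pi(s)}x$ gives
$c_0\bar c_s=c_s\bar c_0$. After rescaling $f'$, we may thus assume $\bar c_s=c_s$
for all $s$. The remaining terms give
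\begin{equation}\label{eqn:compare}
   c_0c_s\,\zeta^{\,j\sgn\pi(s)}\,y_{\pi(s)'}\,y_{\pi(s)''}
   =c_{s'}c_{s''}\,\zeta^{\,i\sgn(s)}\,y_{\pi(s')}\,y_{\pi(s'')} .
\end{equation}
Comparing weights, we find $\pi(s)=\pi(s')+\pi(s'')$. By
Lemma~\ref{lem:data}(ii), $\pi$ is either the identity or $s\mapsto-s$. The first
relation in \eqref{eqn:ore} gives $b_{\pi(s)\pi(t)}=b_{st}$. Since
$b_{-1,-2}=-b_{12}\neq b_{12}$, we conclude that $\pi$ is the identity.

Now \eqref{eqn:compare} reads
$c_0\,\zeta^{(j-i)\sgn(s)}=c_{s'}c_{s''}c_s^{-1}$. Raise this to the power
$\sgn(s)$ and multiply over all $s\in I$. The powers of $c_0$ cancel, and
Lemma~\ref{lem:data}(iii) gives $\zeta^{(j-i)(n-1)}=1$. As $p$ divides $n$, it
follows that $p$ divides $j-i$.
\end{proof}

\begin{theorem}\label{thm:small}
There is a quantum polynomial $\Z$-algebra of dimension $5$ and period $5$, and
there is one of dimension $9$ and period $3$.
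\end{theorem}

\begin{proof}
Filter $A$ by degree in $x$. Then $\gr A=\check B$ for the skew polynomial ring
$B=Q[x]$. By Lemma~\ref{lem:filter}, $A$ is a quantum polynomial $\Z$-algebra of
dimension $n$. We have $A(p)=A$, and Lemma~\ref{lem:oreinv} shows that no smaller
positive shift is isomorphic to $A$.
\end{proof}

Replacing $\delta$ by $z\delta$ gives a family of $\Z$-algebras over $\CC[z]$ whose
components are free modules. Its members with $z\neq0$ are isomorphic to $A$, by
rescaling $x$. Thus we obtain the following.

\begin{corollary}\label{cor:deform}
There is a skew polynomial ring $B$ in five variables, and a flat family of quantum
polynomial $\Z$-algebras over the affine line, whose member at $0$ is $\check B$
and none of whose other members comes from a graded algebra.
\end{corollary}

\begin{remark}
The algebra $H$ is a deformation of $Q[x]\rtimes G$. In the description of
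Hochschild cohomology given in \cite{NSW}, Lemma~\ref{lem:data}(i) says that
each $g^{\sgn(s)}y_{s'}y_{s''}\ot x^*\wedge y_s^*$ is a $2$-cocycle. The shift of
$\Z$-algebras multiplies this cocycle by $\zeta^{\sgn(s)}$. For any one value of
$s$, that factor can be absorbed by rescaling the variables.
Lemma~\ref{lem:data}(iii) is the reason it cannot be absorbed for all $s$ at once.
\end{remark}

\end{section}

\begin{section}{Heisenberg twists and arbitrary periods}\label{sec:heis}

Let $\ell\geq2$, $r\geq5$, and $n=r\ell$. Let $\eta$ be a primitive $5\ell$th root
of unity and set $\zeta:=\eta^5$. Let $W=\CC^\ell$ be the standard irreducible
representation of the Heisenberg group, with operators $X,Y$ satisfying
$$
   X^\ell=Y^\ell=1,\qquad YX=\zeta XY .
$$
Let $V=W_1\oplus\cdots\oplus W_r$ be a sum of $r$ copies of $W$, which we call
{\bf blocks}. For $w\in W$ we write $w_a$ for the corresponding element of $W_a$.

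Choose a surjection $\tau:\{1,\ldots,r\}\to\Z/5\Z$, and call $\tau(a)$ the
{\bf type} of $a$. Let $t_{ab}\in\{-2,-1,0,1,2\}$ be the representative of
$\tau(b)-\tau(a)$, and define
$$
  u_{ab}:=\begin{cases} X&\text{if } t_{ab}=2,\\ Y&\text{if } t_{ab}=-2,\\
  1&\text{otherwise.}\end{cases}
$$
Let $q_{ab}$, for $a<b$, be distinct prime numbers, and put $q_{ba}=q_{ab}^{-1}$
and $q_{aa}=1$.

Let $A$ be the $\Z$-algebra generated by the spaces $A_{i,i+1}=V$, subject to the
relations
\begin{equation}\label{eqn:heis}
   (u_{ab}v)_a\,w_b=q_{ab}\,\eta^{\,i\,t_{ab}}\,(u_{ba}w)_b\,v_a
   \qquad\text{in } A_{i,i+2},
\end{equation}
for all $v,w\in W$, all $a,b$, and all $i\in\Z$. Interchanging $(a,v)$ and $(b,w)$
gives the same relation. For $a=b$ the relation says that the elements of $W_a$
commute.

\begin{lemma}\label{lem:heisreg}
$A$ is a quantum polynomial $\Z$-algebra of dimension $n$.
\end{lemma}

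\begin{proof}
Give $W_a$ the multidegree $\epsilon_a$. The relations are homogeneous, so
$\widetilde A$ is generated by copies of $W_a$ going from $d$ to $d+\epsilon_a$,
subject to the relations \eqref{eqn:heis} starting at each $d$, with $i=|d|$. Let
$S$ be the symmetric algebra on $V$. By Lemma~\ref{lem:cover} it suffices to show
that $\widetilde A\cong\widetilde S$.

For $k\in\Z/5\Z$ let $N_k(d):=\sum_{\tau(a)=k}d_a$, and set
$$
   \psi_a(d):=X^{N_{\tau(a)+2}(d)}\,Y^{N_{\tau(a)-2}(d)} .
$$
Then
$$
   \psi_a(d)\,u_{ab}=\alpha_{ab}(d)\,\psi_a(d+\epsilon_b),\qquad
   \alpha_{ab}(d):=\begin{cases}\zeta^{N_{\tau(a)-2}(d)}&\text{if }t_{ab}=2,\\
   1&\text{otherwise.}\end{cases}
$$
For nonzero scalars $s_a(d)$, to be chosen below, send the generator $v_a$
starting at $d$ to $s_a(d)\,(\psi_a(d)v)_a\in\widetilde S(d,d+\epsilon_a)$. This is
an isomorphism between the free categories on the generators. Put
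$$
   \hat v=(\psi_a(d+\epsilon_b)v)_a,\qquad \hat w=(\psi_b(d+\epsilon_a)w)_b .
$$
The two sides of \eqref{eqn:heis} are sent to
$$
   s_a(d)\,s_b(d+\epsilon_a)\,\alpha_{ab}(d)\;\hat v\hat w
   \qquad\text{and}\qquad
   q_{ab}\,\eta^{|d|t_{ab}}\,s_b(d)\,s_a(d+\epsilon_b)\,\alpha_{ba}(d)\;\hat w\hat v .
$$
The two scalars agree when $a=b$. So the relations of $\widetilde A$ are carried
onto the commutation relations of $\widetilde S$, provided that for $a\neq b$,
\begin{equation}\label{eqn:cobound}
   \frac{s_a(d)\,s_b(d+\epsilon_a)}{s_b(d)\,s_a(d+\epsilon_b)}
   =q_{ab}\,\eta^{L_{ab}(d)} .
\end{equation}
Here $L_{ab}=-L_{ba}$ is the linear function given by
$$
  L_{ab}(d)=\begin{cases} t_{ab}\,|d|&\text{if } |t_{ab}|\leq1,\\
   2|d|-5N_{\tau(a)-2}(d)&\text{if } t_{ab}=2.\end{cases}
$$

Consider the decomposition of $\RR^r$ into unit cubes. The right side of
\eqref{eqn:cobound} is a cellular $2$-cochain with values in $\CC^\times$, and the
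left side is the coboundary of the $1$-cochain $s$. Since $\RR^r$ is contractible,
a solution $s$ exists if the right side is a cocycle. This will follow from the
identity
\begin{equation}\label{eqn:closed}
    L_{bc}(\epsilon_a)+L_{ca}(\epsilon_b)+L_{ab}(\epsilon_c)=0
\end{equation}
for all distinct $a,b,c$.

The left side of \eqref{eqn:closed} depends only on the three types and is
alternating in them. It therefore vanishes if two of the types agree. It is also
unchanged when a constant is added to all three types. This leaves two cases. For
the types $(0,1,2)$ the sum is $1-2+1=0$, and for the types $(0,2,3)$ it is
$1+2-3=0$.
\end{proof}

The space $R_i$ is the direct sum of subspaces $R_i^{ab}$, for $a\leq b$. Here
$R_i^{aa}=\Wedge^2W_a$ is the space of skew-symmetric tensors. For $a\neq b$, the
subspace $R_i^{ab}$ consists of the elements $\xi-\rho_i^{ab}(\xi)$ with
$\xi\in W_a\ot W_b$, where
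$$
   \rho_i^{ab}:W_a\ot W_b\to W_b\ot W_a,\qquad
   v\ot w\mapsto q_{ab}\,\eta^{\,i\,t_{ab}}\;u_{ba}w\ot u_{ab}^{-1}v .
$$

\begin{lemma}\label{lem:blocks}
Let $(f,f')$ be an equivalence from $R_i$ to $R_j$ in which $f$ and $f'$ permute
the blocks. Then they induce the same permutation $\pi$. If $f_a,f'_a\in\GL(W)$
are the induced maps $W_a\to W_{\pi(a)}$, then $f_a'=c_af_a$ for nonzero scalars
$c_a$, and for $a\neq b$,
\begin{equation}\label{eqn:intertwine}
   c_a\,(f_b\ot f_a)\,\rho_i^{ab}=c_b\;\rho_j^{\pi(a)\pi(b)}\,(f_a\ot f_b).
\end{equation}
\end{lemma}

\begin{proof}
Since $\ell\geq2$, the intersection $R_i\cap(W_a\ot W_b)$ is nonzero exactly when
$a=b$. Hence the two permutations agree, and $f_a\ot f_a'$ preserves
$\Wedge^2W$. Put $k=f_a^{-1}f_a'$. For linearly independent $v,w$, the tensor
$v\ot kw-w\ot kv$ is skew-symmetric, so it is a multiple of $v\ot w-w\ot v$. Thus
$k$ multiplies $v$ and $w$ by the same scalar, and so $k$ is scalar.
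Equation~\eqref{eqn:intertwine} says that $f\ot f'$ takes $R_i^{ab}$ to
$R_j^{\pi(a)\pi(b)}$.
\end{proof}

\begin{lemma}\label{lem:heisinv}
If $R_i$ and $R_j$ are equivalent, then $i\equiv j\pmod\ell$.
\end{lemma}

\begin{proof}
We first check the hypothesis of Lemma~\ref{lem:torus}. The torus
$(\CC^\times)^r$, scaling each block in the same way in both factors, lies in
$\Gamma_i$. Let $T$ be a maximal torus containing it, and let $(f,f')\in T$. Then
$f$ and $f'$ preserve every block, so Lemma~\ref{lem:blocks} applies with $j=i$ and
$\pi$ the identity. By \eqref{eqn:intertwine}, $f_a$ commutes with each $u_{ab}$ up
to a scalar. As $\tau$ is surjective, both $X$ and $Y$ occur among the $u_{ab}$.
The scalars are $\ell$th roots of unity, as one sees by taking determinants, and
they equal $1$ because $T$ is connected. By Schur's lemma, $f_a$ and $f'_a$ are
scalars. So the weight spaces of $T$ are the blocks.

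By Lemma~\ref{lem:torus}, we may now choose an equivalence from $R_i$ to $R_j$ to
which Lemma~\ref{lem:blocks} applies. Take determinants in
\eqref{eqn:intertwine}. The determinants of $f_a$ and $f_b$ cancel, and $\eta$,
$X$, and $Y$ have finite order. We find that $c_a\,q_{ab}$ and
$c_b\,q_{\pi(a)\pi(b)}$ differ by a root of unity. Therefore, for any three
distinct indices $a,b,e$, the positive rational numbers
$$
   q_{ab}\,q_{be}\,q_{ea}\qquad\text{and}\qquad
   q_{\pi(a)\pi(b)}\,q_{\pi(b)\pi(e)}\,q_{\pi(e)\pi(a)}
$$
are equal. The primes occurring in the first product determine the set
$\{a,b,e\}$. Thus $\pi$ preserves every set of three indices, and since $r\geq5$,
it is the identity.

If $t_{ab}=1$, then $u_{ab}=u_{ba}=1$, and \eqref{eqn:intertwine} becomes
$\eta^{j-i}=c_a/c_b$. Choose one block of each type, and multiply these equations
around the cycle of types $0,1,2,3,4,0$. The result is $\eta^{5(j-i)}=1$, so
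$\ell$ divides $j-i$.
\end{proof}

\begin{theorem}\label{thm:periods}
Let $\ell$ be a positive divisor of $n$ with $n\geq 5\ell$. Then there is a
quantum polynomial $\Z$-algebra of dimension $n$ and period $\ell$.
\end{theorem}

\begin{proof}
For $\ell=1$, take the $\Z$-algebra of a polynomial ring. For $\ell\geq2$, take
the algebra $A$ above with $r=n/\ell$. By Lemmas~\ref{lem:heisreg} and
\ref{lem:heisinv}, it remains only to show that $A\cong A(\ell)$.

Let $\omega:=\eta^\ell$, a fifth root of unity. The relations of $A(\ell)$ are
obtained from \eqref{eqn:heis} by multiplying the right side by
$\omega^{t_{ab}}=\omega^{\tau(b)-\tau(a)}$. Multiplying the block $W_a$ of
$A_{i,i+1}$ by $\omega^{-i\tau(a)}$ therefore defines an isomorphism
$A\to A(\ell)$.
\end{proof}

\end{section}

\begin{section}{Projective spaces of even dimension}\label{sec:even}

We now put the two constructions together.

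\begin{theorem}\label{thm:odd}
Let $n=5$, or let $n$ be odd and composite. Then there is a quantum polynomial
$\Z$-algebra of dimension $n$ whose module category is not equivalent to the
category of graded modules over any connected graded algebra.
\end{theorem}

\begin{proof}
We first find a quantum polynomial $\Z$-algebra $A$ of dimension $n$ and period
greater than $1$. For $n=5$ and $n=9$, use Theorem~\ref{thm:small}. Otherwise let
$\ell$ be the least prime factor of $n$. Then $n/\ell$ is odd and at least $\ell$,
and it is not $3$ because $n\neq9$. So $n\geq5\ell$, and
Theorem~\ref{thm:periods} applies.

Suppose the category of $A$-modules is equivalent to that of graded modules over
a connected graded algebra $B$. An equivalence matches the isomorphism classes of
finitely generated indecomposable projective modules. So it sends $P_i$ to
$B(-\phi(i))$ for some bijection $\phi:\Z\to\Z$. For $i\leq j$ we have
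$$
   0\neq A_{ij}=\Hom_A(P_j,P_i)\cong B_{\phi(j)-\phi(i)} .
$$
Hence $\phi$ preserves order, and so it is a translation. It follows that
$A\cong\check B$, which has period $1$. This is a contradiction.
\end{proof}

\begin{remark}
Our results leave the following questions open.
\begin{itemize}
\item[(i)] We do not know whether every quantum polynomial $\Z$-algebra of prime
dimension $n\geq7$ has period $1$. This is the only case of odd dimension not
settled by \cite{BP} and Theorem~\ref{thm:odd}.
\item[(ii)] Apart from the two cases in Theorem~\ref{thm:small}, we make no claim
about periods $\ell>1$ with $n<5\ell$.
\item[(iii)] Like the theorem of Bondal and Polishchuk, our results concern a
noncommutative projective space together with its sequence of line bundles. We
have not excluded the possibility that the quotient of the module category by
torsion modules, for one of our examples, has a regular graded coordinate ring
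with respect to a different sequence of objects.
\end{itemize}
\end{remark}

\end{section}

\end{document}
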